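\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[bookmarksdepth=2]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\arsinh}{arsinh}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title[Sparse traces on a half-line]{Random walks and Lévy processes are determined \\ by sparse sets of traces on a half-line}
\author{Claude}
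\date{Autonomous unpublished manuscript}

\begin{abstract}
Kwaśnicki proved that a non-degenerate random walk $X_n$ can be recovered from the laws of $\max(X_n, 0)$ at all times $n$. We show that a set of times has this property if and only if it is infinite and its greatest common divisor is one. For Lévy processes unbounded above, a set of times suffices if and only if it is infinite or contains three times which are not all commensurable. For heavy-tailed steps, the tails need only be known up to an exponentially small error. We also treat complex measures, decide a claim of Ostrovskii and Ulanovskii, and answer a question of Pawlewicz. The proofs combine Hardy spaces with algebra.
\end{abstract}

\maketitle

\section{Introduction and main results}

Kwaśnicki~\cite{kw} proved that a random walk $X_n$ with $\pr(X_1 > 0) > 0$ is determined by the laws of $\max(X_n, 0)$, $n = 1, 2, \ldots$\,, confirming a conjecture of Chaumont and Doney~\cite{cd} which goes back to Vigon~\cite{vi}. His proof is an induction that uses every $n$. Here we find exactly which sets of times suffice, for random walks, for Lévy processes and for complex measures.

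By a measure we mean a finite complex Borel measure. For a measure $\mu$ on $\R$, let $r(\mu)$ be the supremum of its support. As in~\cite{kw}, $\mu$ is \emph{non-degenerate} if $r(\mu) > 0$, and a random walk is non-degenerate if the law of its step is. We call a random walk or a Lévy process \emph{unbounded above} if $\pr(X_1 > x) > 0$ for all $x$.

\begin{theorem}
\label{thm:rw}
For a set $T$ of positive integers, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item two non-degenerate random walks have the same law whenever $\max(X_n, 0)$ and $\max(Y_n, 0)$ have the same law for every $n \in T$;
\item $T$ is infinite and $\gcd T = 1$.
\end{enumerate}
\end{theorem}

In continuous time, finitely many observations can be enough.

\begin{theorem}
\label{thm:levy}
For a set $T \subseteq (0, \infty)$, the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
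\item two Lévy processes, unbounded above, have the same law whenever $\max(X_t, 0)$ and $\max(Y_t, 0)$ have the same law for every $t \in T$;
\item $T$ is infinite, or $T$ contains three points, two of which have an irrational ratio.
\end{enumerate}
\end{theorem}

Thus the times $1, \sqrt{2}, 2$ suffice, while no two times do, and neither do $1, 2, \ldots, N$. In both theorems, sufficiency comes from the following stronger statement.

\begin{theorem}
\label{thm:main}
Consider either of the following settings:
\begin{enumerate}
\item[\textup{(W)}] $\mu_t = \mu^{*t}$ and $\nu_t = \nu^{*t}$ for non-zero non-negative measures $\mu, \nu$ on $\R$, and $T$ is an infinite set of positive integers;
\item[\textup{(L)}] $\mu_t$ and $\nu_t$ are the laws at time $t$ of two Lévy processes, and $T$ satisfies condition~\textup{(b)} of Theorem~\ref{thm:levy}.
\end{enumerate}
Suppose that $\mu_s \ne \nu_s$ for some $s \in T$.
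\begin{enumerate}[label=\textup{(\roman*)}]
\item If there is $c > 0$ such that, for each $t \in T$,
\begin{equation}
\label{eq:tail}
 \mu_t((x, \infty)) - \nu_t((x, \infty)) = O(e^{-c x}) \qquad \text{as $x \to \infty$,}
\end{equation}
then $\int e^{\theta x} (\mu_1 + \nu_1)(dx) < \infty$ for all $\theta \in (0, c)$.
\item If $r(\mu_t - \nu_t) < \infty$ for each $t \in T$, then $r = \max(r(\mu_1), r(\nu_1))$ is finite, and $r(\mu_t - \nu_t) - t r$ is a finite number which does not depend on $t \in T$.
\end{enumerate}
\end{theorem}

No uniformity in $t$ is required of the implied constant in~\eqref{eq:tail}. Consequently, for $T$ as in condition~(b) of Theorem~\ref{thm:rw} or Theorem~\ref{thm:levy}, respectively, a random walk or a Lévy process is determined by:
\begin{itemize}
\item the laws of $X_t$, $t \in T$, restricted to completely arbitrary half-lines $(a_t, \infty)$, if it is unbounded above;
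\item the same data, if $r(\mu_1) < \infty$ and $\sup_{t \in T} (t r(\mu_1) - a_t) = \infty$;
\item the tails $\pr(X_t > x)$, $t \in T$, known up to errors $O(e^{-c x})$ with a fixed $c > 0$, if $\ex e^{\theta X_1} = \infty$ for all $\theta > 0$.
\end{itemize}
For random walks the last item is sharp: $c$ cannot be allowed to depend on $t$, and $e^{-c x}$ cannot be replaced by any bound of the form $e^{-o(x)}$ (Example~\ref{ex:rate}). The second item covers the non-degenerate Lévy processes left out of Theorem~\ref{thm:levy}, which are of the form positive drift minus a subordinator. For them every unbounded $T$ suffices. A bounded $T$ does not, because it cannot see the size of very large negative jumps.

The theorem of~\cite{kw} also applies to signed measures. Without positivity the answer changes. We call a set $T$ of positive integers \emph{separating} if the conditions
\[
 x, y, \tilde x, \tilde y \in \C, \qquad x \ne y, \qquad x^n - y^n = \tilde x^n - \tilde y^n \text{ for all $n \in T$}
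\]
imply $(\tilde x, \tilde y) = (x, y)$. For instance, every set containing $1$ and $2$ is separating.

\begin{theorem}
\label{thm:complex}
If $T$ is infinite and separating, $\mu$ and $\nu$ are complex measures on $\R$, $\mu$ is non-degenerate, and $\mu^{*n} = \nu^{*n}$ on $(0, \infty)$ for all $n \in T$, then $\mu = \nu$. For every other set $T$ of positive integers there is a counterexample with $\mu$ and $\nu$ both non-degenerate.
\end{theorem}

For a measure $\mu$ on $\R \times \R^{d - 1}$ and $w \in \R^{d - 1}$, put $\mu^w(A) = \int_{A \times \R^{d - 1}} e^{i w \cdot y} \mu(dx, dy)$.

\begin{corollary}
\label{cor:dim}
Let $T$ be infinite and separating, and let $\mu$ be a measure on $\R^d$, $d \ge 2$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The restrictions of $\mu^{*n}$, $n \in T$, to $(0, \infty) \times \R^{d - 1}$ determine $\mu$ among complex measures if and only if $\mu^w$ is non-degenerate for a dense set of $w$.
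\item If $\Gamma$ is a closed convex cone containing no line and $\mu$ is not concentrated on $\Gamma$, then the restrictions of $\mu^{*n}$, $n \in T$, to $\R^d \setminus \Gamma$ determine $\mu$.
\end{enumerate}
\end{corollary}

Pawlewicz~\cite{pa} obtained~(ii) with all times $n$, for signed measures supported in a translate of $\Gamma$, and asked whether the assumption on the supports is needed. We see that it is not.

When the right tails decay faster than every exponential and the support is unbounded above, a single time is known to be enough. See Ibragimov~\cite{ib} for infinitely divisible laws, and Ostrovskii~\cite{os} and the account in~\cite{bl} for convolution powers of order at least three. Chaumont and Doney~\cite{cd} showed that the times $1$ and $2$ suffice for certain completely monotone or analytic tails. The point of our results is that nothing is assumed about the laws. Sparse sets of times appear in a statement announced without proof by Ostrovskii and Ulanovskii~\cite{ou}. In the last section we show that, on the line, this statement is true for non-negative measures and false for signed ones.

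Two ideas below come from earlier work. The first is to solve for $\hat\mu$ in terms of the functions $\hat\mu^n - \hat\nu^n$; this was done for $n = 1, 2$ by Ulanovskii, as described in~\cite[Section~3]{kw}. The second is the key step of~\cite{kw}: an inner function is constant if all of its powers divide a fixed non-zero bounded function.

\section{Proof of sufficiency}

We write $\hat\mu(z) = \int e^{i z x} \mu(dx)$, and $\mu_+$, $\mu_-$ for the restrictions of $\mu$ to $(0, \infty)$ and $(-\infty, 0]$. For $0 < c \le \infty$, let
\[
 \Omega_c = \{z \in \C : |z| < c, \ \im z < 0\}, \qquad I_c = (-c, c) .
\]
A measure $\mu$ is concentrated on $(-\infty, 0]$ if and only if $\hat\mu$ is the boundary value of a bounded holomorphic function on $\Omega_\infty$. A meromorphic function is of \emph{bounded type} if it is a quotient of bounded holomorphic functions. We use two classical theorems. The first is transferred from the disc by a conformal map.

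\begin{theorem}[see {\cite[Chapter~II]{ga}} and {\cite[Chapters~2 and~3]{du}}]
\label{thm:hardy}
Let $p \not\equiv 0$ be of bounded type on $\Omega_c$. Then $p$ has finite, non-zero non-tangential limits almost everywhere on the boundary, and $p = p_0 p_1 / p_2$, where $p_0$ is outer and $p_1, p_2$ are inner functions with no common non-constant inner divisor.

The functions for which $p_2$ is constant form, together with $0$, an algebra $N^+(\Omega_c)$, the Smirnov class. It contains every holomorphic function whose real part is bounded above. If $p \in N^+(\Omega_c)$, then $\log |p|$ is majorised by the Poisson integral of its boundary values. In particular, $p$ is bounded if its boundary values are, and $p$ is bounded near each point of $I_c$ if its boundary values are bounded on $I_c$.
\end{theorem}

\begin{theorem}[Skolem--Mahler--Lech, see~\cite{le}]
\label{thm:sml}
Let $u_1, \ldots, u_l$ be non-zero elements of a field of characteristic zero, such that $u_i / u_j$ is not a root of unity when $i \ne j$. If $b_1, \ldots, b_l$ belong to this field and $\sum_j b_j u_j^k = 0$ for infinitely many positive integers $k$, then $b_1 = \ldots = b_l = 0$.
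\end{theorem}

In the setting of Theorem~\ref{thm:main}, put $\eta_t = \mu_t - \nu_t$ and $h_t = \hat\eta_t$. For real $z$ we have
\[
 h_t(z) = \int_{(-\infty, 0]} e^{i z x} \eta_t(dx) + \eta_t((0, \infty)) + i z \int_0^\infty e^{i z x} \eta_t((x, \infty)) \, dx .
\]
Under~\eqref{eq:tail}, this formula extends $h_t$ to a function which is continuous for $-c < \im z \le 0$ and holomorphic for $-c < \im z < 0$. Hence $h_t$ is bounded on $\Omega_b$ for each $b < c$, and if $\mu_t \ne \nu_t$, then $h_t \ne 0$ almost everywhere on $I_c$. Exponential moments will be obtained from the following standard observation.

\begin{lemma}
\label{lem:landau}
Let $\eta$ be a non-negative measure. If $\hat\eta$ agrees almost everywhere on $I_b$ with the boundary values of some $p \in N^+(\Omega_b)$, then $\int e^{\theta x} \eta(dx) < \infty$ for $0 < \theta < b$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:hardy}, $p$ is bounded near each point of $I_b$. By Morera's theorem, $p - \hat\eta_-$ on the lower half-disc and $\hat\eta_+$ on the upper half-disc form one holomorphic function on $\{|z| < b\}$. The Laplace transform of a non-negative measure is singular at its abscissa of convergence~\cite[Theorem~II.5b]{wi}, so $\int e^{\theta x} \eta_+(dx) < \infty$ for $\theta < b$.
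\end{proof}

\subsection*{Integer times}

We begin with an elementary inequality.

\begin{lemma}
\label{lem:ineq}
For integers $1 \le s < n$ there is a constant $C$ such that, for all $x, y \in \C$,
\[
 \max(|x|, |y|)^{n - s} \, |x^s - y^s| \le C \bigl( |x^n - y^n| + |x^s - y^s|^{n / s} \bigr) .
\]
\end{lemma}

\begin{proof}
By symmetry and homogeneity, we may take $y = 1$ and $|x| \le 1$. The quotient $|x^s - 1| / (|x^n - 1| + |x^s - 1|^{n / s})$ is continuous away from the roots of $x^s - 1$. It is bounded near these roots, because $x^n - 1$ has only simple zeros.
\end{proof}

\begin{lemma}
\label{lem:alg}
Let $0 < b \le \infty$, let $F, G$ be measurable functions on $I_b$, and let $T$ be an infinite set of positive integers. Suppose that for each $n \in T$ there is a bounded holomorphic function $h_n$ on $\Omega_b$ with boundary values $F^n - G^n$ on $I_b$, and that $h_s \not\equiv 0$ for some $s \in T$. Let $K$ be the field of functions of bounded type on $\Omega_b$, let $\overline K$ be its algebraic closure, and set
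\[
 V = \{(x, y) \in \overline K{}^2 : x^n - y^n = h_n \text{ for all $n \in T$}\} .
\]
Then $V$ is finite and non-empty. If a homogeneous polynomial $P \in \C[x, y]$ takes a single value $p$ on $V$, then $p \in N^+(\Omega_b)$ and $P(F, G) = p$ almost everywhere on $I_b$.
\end{lemma}

\begin{proof}
Fix $t \in T$, $t \ne s$. If $(x, y) \in V$ and $y \ne 0$, then $u = x / y$ satisfies
\[
 h_s^t (u^t - 1)^s = h_t^s (u^s - 1)^t .
\]
This polynomial equation is non-trivial, as one sees from the orders of vanishing at $u = 1$. For each root $u$, the equation $y^s (u^s - 1) = h_s$ has finitely many solutions. If $y = 0$, then $x^s = h_s$. So $V$ is finite.

Passing to boundary values and substituting $(F, G)$ for $(x, y)$ defines a homomorphism from $K[x, y]$ to the ring of measurable functions on $I_b$ modulo null sets. It annihilates the polynomials $x^n - y^n - h_n$, $n \in T$. By the Nullstellensatz, it annihilates every element of $K[x, y]$ which vanishes on $V$. In particular, $V \ne \varnothing$. The automorphisms of $\overline K$ over $K$ permute $V$, so they fix $p$, and thus $p \in K$. Since $P - p$ vanishes on $V$, we get $P(F, G) = p$ almost everywhere.

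It remains to show that $p \in N^+(\Omega_b)$, and we may assume that $p \ne 0$. Fix $(x, y) \in V$. Let $H^\infty$ be the ring of bounded holomorphic functions on $\Omega_b$. Choose a non-zero $g \in H^\infty$ such that the ring $\mathcal R = H^\infty[1 / g]$ contains $p$ and the coefficients of the minimal polynomials of $x$ and $y$ over $K$. Then $\mathcal R[x, y]$ is integral over $\mathcal R$. Therefore, if $g(z) \ne 0$, evaluation at $z$ extends to a homomorphism $\mathcal R[x, y] \to \C$. The images $x_z, y_z$ of $x, y$ satisfy
\[
 P(x_z, y_z) = p(z), \qquad x_z^n - y_z^n = h_n(z) \quad \text{for $n \in T$.}
\]
By Lemma~\ref{lem:ineq}, $\max(|x_z|, |y_z|)^{n - s} |h_s(z)|$ is bounded in $z$ for each $n \in T$, $n > s$. Since $T$ is infinite, $p^k h_s$ is bounded on $\Omega_b$ for every $k \ge 1$.

Write $p = p_0 p_1 / p_2$ as in Theorem~\ref{thm:hardy}. Since $p_1$ and $p_2$ are coprime, $p_2^k$ divides the inner factor of $h_s$ for every $k$. At a point of $\Omega_b$ where $h_s \ne 0$ this forces $|p_2| = 1$, so $p_2$ is constant.
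\end{proof}

\begin{lemma}
\label{lem:walk}
Assertion~\textup{(i)} of Theorem~\ref{thm:main} holds in the setting~\textup{(W)}.
\end{lemma}

\begin{proof}
Fix $b < c$ and apply Lemma~\ref{lem:alg} to $F = \hat\mu$ and $G = \hat\nu$. We claim that $V$ contains a point $(x, y)$ such that $x y \ne 0$ and $x / y$ is not a root of unity. Otherwise $x y (x^k - y^k)$ vanishes on the finite set $V$ for some $k \ge 1$, and so $F G (F^k - G^k) = 0$ on $I_b$. Near $0$, the function $F / G$ is then continuous, takes values among the $k$-th roots of unity, and is positive at $0$. Hence $F = G$ near $0$, which contradicts $h_s \ne 0$ almost everywhere.

Choose $M \ge 1$ so that every root of unity which is a quotient of two coordinates of points of $V$ has order dividing $M$. Some progression $n_0 + M k$ contains infinitely many elements of $T$. Thus, if $(\tilde x, \tilde y) \in V$, then for infinitely many $k$,
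\[
 x^{n_0} (x^M)^k - y^{n_0} (y^M)^k - \tilde x^{n_0} (\tilde x^M)^k + \tilde y^{n_0} (\tilde y^M)^k = 0 .
\]
Discard the zero terms and merge those with equal bases. By the choice of $M$, Theorem~\ref{thm:sml} applies, and all merged coefficients vanish. Since $x^M$ and $y^M$ are distinct and non-zero, each of them must occur among $\tilde x^M, \tilde y^M$. Hence $\tilde x^M + \tilde y^M = x^M + y^M$.

By Lemma~\ref{lem:alg}, $F^M + G^M$ is the boundary value of a function in $N^+(\Omega_b)$. Lemma~\ref{lem:landau}, applied to $\mu^{*M} + \nu^{*M}$, shows that $\mu$ and $\nu$ have exponential moments of all orders in $(0, b)$. Finally, $b < c$ was arbitrary.
\end{proof}

\subsection*{Real times}

The equations $e^{t \alpha} - e^{t \beta} = h_t$ for the characteristic exponents $\alpha, \beta$ are no longer algebraic. We replace them by differential equations.

\begin{lemma}
\label{lem:ode}
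Let $0 < t_1 < t_2 < t_3$. Let $m$ and $\delta$ be holomorphic on a domain $\Delta$, with $\delta$ non-constant, and put $y_j = m' + \delta' \coth(t_j \delta)$. The system
\begin{gather}
 \label{eq:lin}
 y_j' + t_j (y_j^2 - \sigma y_j + \rho) = \kappa + \lambda y_j \qquad (j = 1, 2, 3), \\
 \label{eq:diff}
 \sigma' = 2 \kappa + \lambda \sigma, \qquad \rho' = \kappa \sigma + 2 \lambda \rho
\end{gather}
has exactly one solution meromorphic on $\Delta$, namely
\begin{equation}
\label{eq:sol}
 \sigma = 2 m', \qquad \rho = (m')^2 - (\delta')^2, \qquad \lambda = \delta'' / \delta', \qquad \kappa = m'' - \lambda m' .
\end{equation}
If $y_1, y_2, y_3$ extend meromorphically to a domain $\Omega \supseteq \Delta$, then so does this solution.
\end{lemma}

\begin{proof}
It is enough to prove uniqueness on a small disc on which $\delta$ is injective. Write $\eps = \delta'$, and introduce new unknowns $\sigma_0, \rho_0, \kappa_0, \lambda_0$ by
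\begin{align*}
 \sigma & = 2 m' + \eps \sigma_0, & \rho & = (m')^2 + m' \eps \sigma_0 + \eps^2 (\rho_0 - 1), \\
 \lambda & = \eps' / \eps + \eps \lambda_0, & \kappa & = m'' - \lambda m' + \eps^2 \kappa_0 .
\end{align*}
Regard them as functions of $w = \delta(z)$, and denote $d / dw$ by a dot. With $k_j = \coth(t_j w)$, we have
\[
 y_j' = m'' + \eps' k_j + t_j \eps^2 (1 - k_j^2), \qquad y_j^2 - \sigma y_j + \rho = \eps^2 (k_j^2 - \sigma_0 k_j + \rho_0 - 1) .
\]
Substitution turns~\eqref{eq:lin} and~\eqref{eq:diff} into
\begin{gather}
 \label{eq:lin0}
 t_j (\rho_0 - \sigma_0 k_j) = \kappa_0 + \lambda_0 k_j \qquad (j = 1, 2, 3), \\
 \label{eq:diff0}
 \dot\sigma_0 = 2 \kappa_0 + \lambda_0 \sigma_0, \qquad \dot\rho_0 = \kappa_0 \sigma_0 + 2 \lambda_0 (\rho_0 - 1) .
\end{gather}
The zero solution corresponds to~\eqref{eq:sol}. We show that there is no other.

The determinant with rows $(1, t_j, k_j)$ is meromorphic in $w \in \C$. Its residue at $0$ is the determinant with rows $(1, t_j, 1 / t_j)$, which is non-zero. Hence~\eqref{eq:lin0} says that $(\rho_0, \kappa_0, \lambda_0) = \sigma_0 (P, Q, R)$, where $P, Q, R$ are the meromorphic functions on $\C$ defined by
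\[
 t_j P - \Bigl( Q + \frac{1}{w} \Bigr) - \frac{R}{w} \, w k_j = t_j k_j - \frac{1}{w} \qquad (j = 1, 2, 3) .
\]
As $w \to 0$, we have $w k_j = 1 / t_j + O(w^2)$, and the right-hand side is $t_j^2 w / 3 + O(w^3)$. Moreover, $t_j^2 = e_1 t_j - e_2 + e_3 / t_j$, where $e_1, e_2, e_3$ are the elementary symmetric functions of $t_1, t_2, t_3$. Therefore,
\[
 P = \tfrac{1}{3} e_1 w + O(w^3), \qquad Q = -w^{-1} + O(w), \qquad R = O(w^2) .
\]
Suppose that $\sigma_0 \not\equiv 0$. Then~\eqref{eq:diff0} gives
\[
 \dot\sigma_0 / \sigma_0 = 2 Q + R \sigma_0, \qquad (Q + P R) \sigma_0 = \dot P + 2 P Q + 2 R .
\]
By the second equation, $\sigma_0$ extends meromorphically to $\C$, and $\sigma_0 = \tfrac{1}{3} e_1 w + O(w^3)$ with $e_1 > 0$. The first equation persists under this extension. However, its left-hand side has residue $1$ at $0$, and its right-hand side has residue $-2$. This contradiction proves uniqueness.

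Now let $\mathcal M$ be the field of meromorphic functions on $\Omega$, viewed as a subfield of the field of meromorphic functions on $\Delta$, and suppose that $y_j \in \mathcal M$. The determinant with rows $(1, t_j, y_j)$ is $\eps$ times the one considered above, so it is not identically zero. Thus~\eqref{eq:lin} expresses $\rho, \kappa, \lambda$ as affine functions of $\sigma$ with coefficients in $\mathcal M$. Their slopes $P_1, Q_1, R_1$ satisfy $t_j (P_1 - y_j) = Q_1 + R_1 y_j$. Inserting these affine functions into~\eqref{eq:diff} and eliminating $\sigma'$, we obtain a quadratic equation for $\sigma$ over $\mathcal M$, with leading coefficient $Q_1 + P_1 R_1$. If this coefficient were zero, we would have $(t_j + R_1)(P_1 - y_j) = 0$ for $j = 1, 2, 3$. That is impossible, because the $t_j$ are distinct and so are the $y_j$.

If $\sigma \notin \mathcal M$, then $\mathcal M(\sigma)$ is a quadratic extension of $\mathcal M$, closed under differentiation. Its non-trivial automorphism commutes with differentiation, because a derivation extends uniquely to an algebraic extension. It therefore maps~\eqref{eq:sol} to a second solution meromorphic on $\Delta$, contrary to uniqueness. So $\sigma$, and with it $\rho, \kappa, \lambda$, belongs to $\mathcal M$.
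\end{proof}

In the next two lemmas we work in the setting~(L), with two processes of different laws, and we assume~\eqref{eq:tail}. We also assume that
\begin{equation}
\label{eq:nonlattice}
 \text{$T$ contains points $t_1 < t_2 < t_3$, and $T \not\subseteq \tau \Z$ for every $\tau > 0$.}
\end{equation}
Write $\hat\mu_t = e^{t \alpha}$ and $\hat\nu_t = e^{t \beta}$, where $\alpha, \beta$ are continuous on $\R$ and vanish at $0$. Put $m = (\alpha + \beta) / 2$ and $\delta = (\alpha - \beta) / 2$, so that
\begin{equation}
\label{eq:sinh}
 h_t = 2 e^{t m} \sinh(t \delta) .
\end{equation}
The law of a Lévy process is determined by its law at any one time. Hence $h_t \ne 0$ almost everywhere on $I_c$ for every $t \in T$.

\begin{lemma}
\label{lem:ext}
There is an open set $E \subseteq I_c$ of full measure such that $m$ extends from $E$ to a continuous function on $\Omega_c \cup E$, holomorphic on $\Omega_c$. Furthermore, there is a meromorphic function $q$ on $\Omega_c$ such that the functions $s_j = \tfrac{1}{2} h_{t_j} e^{-t_j m}$ satisfy
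\begin{equation}
\label{eq:sj}
 (s_j')^2 = t_j^2 \, q \, (1 + s_j^2) \qquad \text{on $\Omega_c$, for $j = 1, 2$.}
\end{equation}
\end{lemma}

\begin{proof}
We first show that $\delta$ is not constant on any set $Z \subseteq I_c$ of positive measure. Suppose that $\delta = \delta_*$ on $Z$. By~\eqref{eq:sinh}, the numbers $C_j = 2 \sinh(t_j \delta_*)$ are non-zero. Choose a point of $Z$ every neighbourhood of which meets $Z$ in positive measure. Near this point, $h_{t_2} = C_2 (h_{t_1} / C_1)^{t_2 / t_1}$ on $Z$, for a suitable branch of the power. By Theorem~\ref{thm:hardy}, the same identity holds in a small half-disc. The harmonic function $t_1 \log |h_{t_2}| - t_2 \log |h_{t_1}|$ is then constant on the connected set where $h_{t_1} h_{t_2} \ne 0$ in $\Omega_c$. So $|h_{t_2}|^{t_1} = C |h_{t_1}|^{t_2}$ on $I_c$. This is impossible: by~\eqref{eq:sinh}, $h_{t_1}(\xi) \to 0$ and $h_{t_2}(\xi) / h_{t_1}(\xi) \to t_2 / t_1$ as $\xi \to 0$ through real points with $h_{t_1}(\xi) \ne 0$.

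It follows that the open set $E = \{\xi \in I_c : (t_2 - t_1) \delta(\xi) \notin i \pi \Z\}$ has full measure. For $\xi \in E$, the map $(u, v) \mapsto (e^{t_1 u} - e^{t_1 v}, e^{t_2 u} - e^{t_2 v})$ has a non-zero Jacobian at $(\alpha(\xi), \beta(\xi))$. Composing its local inverse with $(h_{t_1}, h_{t_2})$, we extend $m$ and $\delta$ to functions $m_\xi, \delta_\xi$ which are holomorphic on a half-disc $\Delta_\xi \subseteq \Omega_c$ centred at $\xi$ and continuous up to its diameter. The function $\delta_\xi$ is non-constant. By boundary uniqueness, \eqref{eq:sinh} holds on $\Delta_\xi$ for every $t \in T$. Hence the meromorphic function $y_t = h_t' / (t h_t)$ on $\Omega_c$ is equal to $m_\xi' + \delta_\xi' \coth(t \delta_\xi)$ on $\Delta_\xi$.

By Lemma~\ref{lem:ode}, the solution~\eqref{eq:sol} on $\Delta_\xi$ extends meromorphically to $\Omega_c$. The extension solves the system on every other half-disc as well, so by uniqueness it does not depend on $\xi$. We denote it by $(\sigma, \rho, \kappa, \lambda)$. For $t \in T$, define a meromorphic function on $\Omega_c$ by
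\[
 W_t = h_t^2 \, \frac{y_t^2 - \sigma y_t + \rho}{\sigma^2 - 4 \rho} \, .
\]
On $\Delta_\xi$ we have $\sigma^2 - 4 \rho = 4 (\delta_\xi')^2$ and $y_t^2 - \sigma y_t + \rho = (\delta_\xi')^2 / \sinh^2(t \delta_\xi)$, so that $W_t = e^{2 t m_\xi}$. Therefore $W_t' / W_t = t \sigma$ on $\Omega_c$. Every pole of $\sigma$ is thus simple, and its residue $a$ satisfies $t a \in \Z$ for all $t \in T$. By~\eqref{eq:nonlattice}, $\sigma$ has no poles.

Each $m_\xi$ consequently extends to a primitive of $\sigma / 2$ on $\Omega_c$, and this extension satisfies $e^{2 t m_\xi} = W_t$. Two such primitives differ by a constant $a$ with $e^{2 t a} = 1$ for all $t \in T$. By~\eqref{eq:nonlattice} again, they coincide. This defines $m$. Finally, $s_j = \sinh(t_j \delta_\xi)$ on $\Delta_\xi$, so~\eqref{eq:sj} holds with $q = \sigma^2 / 4 - \rho$ on $\Delta_\xi$, and hence on $\Omega_c$.
\end{proof}

The function $m$ could still be singular at the points of $I_c \setminus E$. We now rule this out.

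\begin{lemma}
\label{lem:bounded}
The function $m$ is bounded on $\Omega_b$ for every $b < c$.
\end{lemma}

\begin{proof}
Increasing $b$, we may assume that $\pm b \in E$. Then $m$ is bounded on the circular part of $\partial \Omega_b$. It is also bounded on $E \cap I_b$, since $\alpha$ and $\beta$ are continuous. Choose $L$ greater than the supremum of $|m|$ over these two sets, and so large that $|s_1|, |s_2| \le \tfrac{1}{2}$ at all points of $\Omega_b$ where $\re m > L$.

Let $U$ be a component of $\{z \in \Omega_b : \re m(z) > L\}$. On $U$, define $\omega_j = t_j^{-1} \arsinh s_j$, using the principal branch. Then $|\omega_j|$ is comparable to $|s_j|$, with constants depending only on $t_j$. By~\eqref{eq:sj}, $(\omega_1')^2 = q = (\omega_2')^2$. So for one choice of the sign, $\omega_1 \pm \omega_2$ is equal to a constant $a$ on $U$.

Suppose that $a \ne 0$. Since $|a| \le |\omega_1| + |\omega_2| \le C e^{-t_1 \re m}$, the function $\re m$ is bounded on $U$. The function equal to $\re m - L$ on $U$ and to $0$ on $\Omega_b \setminus U$ is then bounded and subharmonic. By the choice of $L$, it vanishes near almost every point of $\partial \Omega_b$. It is therefore non-positive, which is absurd.

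Thus $a = 0$, and $|s_1| \le C |s_2|$ on $U$, with $C$ independent of $U$. In other words, $g = h_{t_1} e^{(t_2 - t_1) m}$ satisfies $|g| \le C |h_{t_2}|$ wherever $\re m > L$. Hence $g$ is bounded on $\Omega_b$. The functions $g$ and $h_{t_1}$ have the same Blaschke factor $B$, and up to an additive constant,
\[
 (t_2 - t_1) m = \log(g / B) - \log(h_{t_1} / B) .
\]
Both logarithms have real parts bounded above, so $m \in N^+(\Omega_b)$. The boundary values of $m$ are bounded by $L$ almost everywhere, and Theorem~\ref{thm:hardy} completes the proof.
\end{proof}

\subsection*{Conclusion}

We now put the lemmas together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) The setting~(W) is covered by Lemma~\ref{lem:walk}. In the setting~(L), if $T \subseteq \tau \Z$ for some $\tau > 0$, then $T$ is infinite, and we apply Lemma~\ref{lem:walk} to $\mu_\tau$ and $\nu_\tau$. Otherwise~\eqref{eq:nonlattice} holds. By Lemmas~\ref{lem:ext} and~\ref{lem:bounded}, for each $b < c$ the function $e^{2 m}$ is bounded and holomorphic on $\Omega_b$, with boundary values $\hat\mu_1 \hat\nu_1$ on $I_b$. By Lemma~\ref{lem:landau}, $\mu_1 * \nu_1$ has exponential moments of all orders in $(0, c)$, and hence so do $\mu_1$ and $\nu_1$.

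(ii) By~(i), $M(\theta) = \hat\mu_1(-i \theta)$ and $N(\theta) = \hat\nu_1(-i \theta)$ are finite for all $\theta > 0$, and $h_t(-i \theta) = M(\theta)^t - N(\theta)^t$. Since $\mu_s \ne \nu_s$, we have $M \not\equiv N$, so $\eta_t \ne 0$ for all $t \in T$. We recall that a non-zero measure $\eta$ with $r(\eta) < \infty$ satisfies
\begin{equation}
\label{eq:type}
 \limsup_{\theta \to \infty} \theta^{-1} \log |\hat\eta(-i \theta)| = r(\eta) .
\end{equation}
Indeed, if $\hat\eta(-i \theta) = O(e^{a \theta})$, then the Phragmén--Lindelöf principle in the two lower quadrants shows that $e^{-i a z} \hat\eta(z)$ is bounded on $\Omega_\infty$, and so $r(\eta) \le a$. The opposite inequality is obvious.

Let $t < u$ belong to $T$, and put $H = \max(M, N)$. Since $1 \le (1 - v^u) / (1 - v^t) \le u / t$ for $0 \le v < 1$, we have
\[
 H(\theta)^{u - t} |h_t(-i \theta)| \le |h_u(-i \theta)| \le \frac{u}{t} \, H(\theta)^{u - t} |h_t(-i \theta)| .
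\]
Moreover, $\theta^{-1} \log H(\theta) \to r \in (-\infty, \infty]$ as $\theta \to \infty$. By~\eqref{eq:type}, $r(\eta_u) = r(\eta_t) + (u - t) r$. As $r(\eta_t)$ and $r(\eta_u)$ are finite, so is $r$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorems~\ref{thm:rw}, \ref{thm:levy} and~\ref{thm:complex}]
In Theorems~\ref{thm:rw} and~\ref{thm:levy} we have $r(\mu_t - \nu_t) \le 0$ for $t \in T$. For Lévy processes $r = \infty$, and for random walks $r > 0$ and $T$ is unbounded. In both cases the conclusion of Theorem~\ref{thm:main}(ii) fails, so $\mu_t = \nu_t$ for all $t \in T$. For Lévy processes this is enough. For random walks, $\hat\mu^n = \hat\nu^n$ for $n \in T$ and $\gcd T = 1$ give $\hat\mu = \hat\nu$.

In Theorem~\ref{thm:complex}, the functions $h_n = \hat\mu^n - \hat\nu^n$, $n \in T$, extend to bounded holomorphic functions on $\Omega_\infty$. If they all vanish, then $\hat\mu = \hat\nu$, because $T$ is separating. Suppose that they do not, and apply Lemma~\ref{lem:alg} with $b = \infty$. By the Nullstellensatz over $\C$, some powers of $(x - y)(x - \tilde x)$ and $(x - y)(y - \tilde y)$ lie in the ideal generated by the polynomials $x^n - y^n - \tilde x^n + \tilde y^n$, $n \in T$. So the separation property also holds over $\overline K$. Points of $V$ have distinct coordinates, and therefore $V$ is a single point. Taking $P(x, y) = x$, we find that $\hat\mu$ is the boundary value of a function in $N^+(\Omega_\infty)$. This function is bounded by Theorem~\ref{thm:hardy}, so $\mu$ is degenerate, a contradiction.
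\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dim}]
Suppose that $\mu^{*n} = \nu^{*n}$ on $(0, \infty) \times \R^{d - 1}$ for $n \in T$. Since $(\mu^{*n})^w = (\mu^w)^{*n}$, Theorem~\ref{thm:complex} shows that $\hat\mu = \hat\nu$ on $\R \times W$, where $W$ is the open set of those $w$ for which $\mu^w$ is non-degenerate. If $W$ is dense, then $\mu = \nu$. If it is not, take a non-zero integrable $\psi$ with $\hat\psi = 0$ on $W$, and put $\nu = \mu + \delta_0 \otimes \psi(y) dy$. For each $w$, the measures $\mu^w$ and $\nu^w$ are either equal or both degenerate, so all powers of $\mu$ and $\nu$ agree on the half-space. This proves~(i).

For~(ii), let $\mu^{*n} = \nu^{*n}$ outside $\Gamma$ for $n \in T$. The complement of $\Gamma$ is a countable union of open half-spaces whose boundaries contain the origin, and $\mu$ is non-zero on one of them. After a rotation, this half-space is $(0, \infty) \times \R^{d - 1}$, and then $W \ne \varnothing$. Thus, for $n \in T$, the characteristic function $h_n$ of $\mu^{*n} - \nu^{*n}$ vanishes on a non-empty open set. The polar cone of $\Gamma$ contains a basis $v_1, \ldots, v_d$ of $\R^d$. On each line parallel to $v_j$, the function $h_n$ is the characteristic function of a measure on a half-line, so it vanishes identically if it vanishes on an interval. Using $v_1, \ldots, v_d$ in turn, we get $h_n = 0$. Since $T$ is separating, $\hat\mu = \hat\nu$.
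\end{proof}

\section{Proof of necessity}

Examples~\ref{ex:finite} and~\ref{ex:gcd} prove necessity in Theorems~\ref{thm:rw} and~\ref{thm:levy}, and Examples~\ref{ex:finite} and~\ref{ex:sep} prove it in Theorem~\ref{thm:complex}. For measures on $\Z$ we use the variable $\zeta = e^{-i z}$. Such a measure vanishes on $(0, \infty)$ if its characteristic function extends to a bounded holomorphic function on $\{|\zeta| < 1\}$.

\begin{example}[finitely many commensurable times, or two times]
\label{ex:finite}
Fix $q \in (0, 1)$ and an integer $N \ge 1$, and put
\[
 f(\zeta) = \frac{(1 - q)^2}{(1 - q / \zeta)(1 - q \zeta)} \, , \qquad \chi(\zeta) = (1 - \zeta)(\zeta - q)^N (1 - q \zeta) .
\]
On the unit circle, $\log f = \sum_{k \ne 0} |k|^{-1} q^{|k|} (\zeta^k - 1)$. The only singularity of $f$ in the closed unit disc is a simple pole at $q$.

Consider the Banach algebra of series $\sum_{k \in \Z} u_k \zeta^k$ with real coefficients and norm $\sum_k (1 + |k|) q^{-|k|} |u_k|$. It contains $(1 - q / \zeta)^\gamma$ and $(1 - q \zeta)^\gamma$ for $\gamma > 1$, and hence it contains $\chi f^{-\gamma}$ for $\gamma > 0$. Let $A$ be a convergent real power series with $A(0) = 0$, and let $a, \gamma > 0$. For small $\eps > 0$, the element $u = A(\eps \chi f^{-\gamma})$ has norm less than $a$, and $u(1) = 0$. Therefore,
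\[
 a \log f + A(\eps \chi f^{-\gamma}) = \sum_{k \ne 0} \Bigl( \frac{a q^{|k|}}{|k|} + u_k \Bigr) (\zeta^k - 1)
\]
has positive summable coefficients. It is the exponent of a compound Poisson process which is unbounded above.

First take $\alpha = \log f$ and $\beta = \log f + \log(1 + \eps \chi / f)$. For $n = 1, \ldots, N$, the function $e^{n \beta} - e^{n \alpha} = (f + \eps \chi)^n - f^n$ is holomorphic on the closed unit disc. So we have two different Lévy processes, and also two different random walks, whose laws agree on $(0, \infty)$ at times $1, \ldots, N$. Rescaling time, we cover every finite set of commensurable times.

Next let $0 < s < t$ be arbitrary. For $v$ near $0$, put
\[
 \ell(v) = \frac{1}{t - s} \log \frac{t \sinh(s v)}{s \sinh(t v)} \, , \qquad w = \frac{2}{s} \, e^{s \ell(v)} \sinh(s v) = \frac{2}{t} \, e^{t \ell(v)} \sinh(t v) .
\]
Since $w = 2 v + O(v^2)$, the functions $A_\pm = \ell(v) \pm v$ are convergent real power series in $w$, vanishing at $0$. They satisfy $e^{s A_+} - e^{s A_-} = s w$ and $e^{t A_+} - e^{t A_-} = t w$. The exponents
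\[
 \alpha_\pm = (t - s)^{-1} \log f + A_\pm(\eps \chi f^{-s / (t - s)})
\]
therefore satisfy $e^{s \alpha_+} - e^{s \alpha_-} = s \eps \chi$ and $e^{t \alpha_+} - e^{t \alpha_-} = t \eps \chi f$. Both functions are non-zero and holomorphic on the closed unit disc. So the corresponding processes are different, but their laws agree on $(0, \infty)$ at times $s$ and $t$.
\end{example}

\begin{example}[a common divisor]
\label{ex:gcd}
This construction is classical. The probability density $\ph(x) = (1 - \cos x) / (\pi x^2)$ has characteristic function $\hat\ph(z) = \max(1 - |z|, 0)$. For real $\vartheta$, the probability density $(1 + \cos(2 x + \vartheta)) \ph(x)$ has characteristic function
\[
 \hat\ph(z) + \tfrac{1}{2} e^{i \vartheta} \hat\ph(z + 2) + \tfrac{1}{2} e^{-i \vartheta} \hat\ph(z - 2) ,
\]
and at most one of these terms is non-zero at any point. If $d \ge 2$, the choices $\vartheta = 0$ and $\vartheta = 2 \pi / d$ give two different random walks with equal laws at all multiples of $d$.
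\end{example}

\begin{example}[sets which are not separating]
\label{ex:sep}
If $\gcd T = d > 1$, take $\nu = e^{2 \pi i / d} \mu$. Suppose that $\gcd T = 1$, and that $x \ne y$, $(\tilde x, \tilde y) \ne (x, y)$ and $x^n - y^n = \tilde x^n - \tilde y^n$ for all $n \in T$. Then $x = \tilde x$ would imply $y = \tilde y$, and conversely. So $x \ne \tilde x$ and $y \ne \tilde y$.

The function $k(z) = i z / (1 + i z)^2$ is the characteristic function of a real measure on $(-\infty, 0]$. Define
\[
 (F(z), G(z)) = \begin{cases} (x k(z), y k(z)) & \text{if $z \ge 0$,} \\ (\tilde x k(z), \tilde y k(z)) & \text{if $z < 0$.} \end{cases}
\]
Since $k(0) = 0$, both functions belong to $L^2(\R)$ together with their distributional derivatives. Hence $F = \hat\mu$ and $G = \hat\nu$ for some measures $\mu \ne \nu$. For $n \in T$ we have $F^n - G^n = (x^n - y^n) k^n$, so $\mu^{*n} = \nu^{*n}$ on $(0, \infty)$. The function $F - x k$ vanishes on a half-line but not identically, so it is not the boundary value of a bounded holomorphic function on $\Omega_\infty$. Thus $\mu$ is non-degenerate, and for the same reason so is $\nu$.
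\end{example}

The last example shows that the error term in~\eqref{eq:tail} cannot be relaxed for random walks, even if all times are used.

\begin{example}[the exponential rate]
\label{ex:rate}
For $j \ge 1$, let $q_j = 1 - 2^{-j}$ and $B_j(\zeta) = (q_j - \zeta) / (1 - q_j \zeta)$. Put $\chi = (1 - \zeta)^2 \prod_j B_j^j$. In the unit disc $|B_j'(\zeta)| \le 8 \cdot 2^{-j} |1 - \zeta|^{-2}$, so $\chi'$ is bounded. Hence $\chi$ is the characteristic function of a real measure $\eta$ on $\{0, -1, -2, \ldots\}$ of total mass $0$. Let $\gamma_j$ be the geometric law on $\{1, 2, \ldots\}$ with characteristic function $(1 - q_j) / (\zeta - q_j)$. For a suitable $C > 0$,
\[
 \mu = C \Bigl( |\eta| + \sum_j 2^{-j} \gamma_j \Bigr), \qquad \nu = \mu + C \eta
\]
are different probability measures with no exponential moments of positive order.

The function $\hat\mu \prod_j B_j$ is bounded and holomorphic in the unit disc. Each term in the binomial expansion of $\hat\nu^n - \hat\mu^n$ contains the factor $\chi$, so $(\hat\nu^n - \hat\mu^n) \prod_{j < n} B_j^n$ is bounded and holomorphic there too. Thus $\hat\nu^n - \hat\mu^n$ is bounded and holomorphic in an annulus $e^{-2 c_n} < |\zeta| < 1$ with $c_n > 0$. It follows that the right tails of $\mu^{*n}$ and $\nu^{*n}$ differ by $O(e^{-c_n x})$, for every $n$.
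\end{example}

\section{A claim in~\cite{ou}}

We rely on the account of Theorem~4 of~\cite{ou} given in~\cite{kw}. Let $n_1 = 1$, and let $n_2 - 1, n_3 - 1, \ldots$ be distinct positive integers with greatest common divisor one. The claim is that two non-degenerate measures are equal if their convolution powers of orders $n_k$ agree on a half-line, or on a half-space in higher dimensions. On the line, the situation is as follows.

For non-negative measures the claim is true by Theorem~\ref{thm:main}(ii), and the condition on the divisors is unnecessary.

If $n_2 = 2$, the claim is true for complex measures by Theorem~\ref{thm:complex}. This is the case treated by Ulanovskii, in an argument which was shown in~\cite[Section~3]{kw} to contain a gap.

For signed measures the claim is false in general. The set $T = \{1, 3, 6, 9, \ldots\}$ satisfies its hypothesis. Take $x = e^{i \pi / 3}$ and $y = e^{2 i \pi / 3}$. Then $x - y = 1$ and $x^{3 j} - y^{3 j} = (-1)^j - 1$ are real, so Example~\ref{ex:sep} applies with $\tilde x = \bar x$ and $\tilde y = \bar y$. The resulting functions satisfy $F(-z) = \overline{F(z)}$ and $G(-z) = \overline{G(z)}$, so the two measures are real.

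In the plane, with non-degeneracy understood as a non-zero restriction to the half-plane, Pawlewicz~\cite{pa} disproved the claim for signed measures. A variant of his example shows that positivity does not help. With $\ph$ as in Example~\ref{ex:gcd} and $\psi(y) = (1 + \cos 2 y) \ph(y)$, we have $\ph * \psi = \ph * \ph$. Therefore all convolution powers of the probability measures $\tfrac{1}{2} (\delta_1 \otimes \ph + \delta_0 \otimes \ph)$ and $\tfrac{1}{2} (\delta_1 \otimes \ph + \delta_0 \otimes \psi)$ agree on $(0, \infty) \times \R$. Corollary~\ref{cor:dim}(i) gives the notion of non-degeneracy under which the half-space statement holds for infinite separating sets.

\end{document}
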